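\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,float}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\floatstyle{ruled}
\newfloat{algo}{tbp}{lop}
\floatname{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Parallel and Distributed Spectral Sparsification\\ without Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koutis's theorem that spectral sparsifiers can be computed efficiently in parallel and in a distributed network. Spanners and iterated sampling are replaced by a random experiment in which vertices pass small integers along edges, followed by a single round of sampling. The only theorems we import are the scalar and matrix Chernoff bounds. For arbitrary positive weights we obtain $O(n\log^3 n/\epsilon^2)$ edges in expectation, with $O(m\log^2 n)$ work or messages, in $O(\log^2 n)$ time or rounds.
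\end{abstract}

\section{Introduction}

A spectral sparsifier of a graph is a reweighted subgraph with few edges whose Laplacian quadratic form is within a factor $1\pm\epsilon$ of the original. Spielman and Teng \cite{ST} introduced the notion in order to solve diagonally dominant linear systems, and the parallel solver of Peng and Spielman \cite{PS} depends on computing sparsifiers in parallel. In this application one wants a sparsification algorithm that does not itself call a solver.

Koutis \cite[Theorem 5]{K} gave such an algorithm for both the CRCW PRAM and the synchronous distributed model; see also \cite{KX}. On a graph with $n$ vertices and $m$ edges, and for a chosen sparsification factor $\rho$, it succeeds with high probability within the bounds in the middle column below. Our aim is to reach these guarantees by a simpler argument. The argument turns out to give the last column.

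\begin{center}
\begin{tabular}{l|l|l}
 & Koutis & This paper\\ \hline
expected number of edges & $O(n\log^3 n\log^3\rho/\epsilon^2+m/\rho)$ & $O(n\log^3 n/\epsilon^2)$\\
work & $O(m\log^2 n\log^3\rho/\epsilon^2)$ & $O(m\log^2 n)$\\
parallel time & $O(\log^3 n\log^3\rho/\epsilon^2)$ & $O(\log^2 n)$\\
rounds & $O(\log^4 n\log^3\rho/\epsilon^2)$ & $O(\log^2 n)$\\
messages of $O(\log n)$ bits & $O(m\log^3 n\log^3\rho/\epsilon^2)$ & $O(m\log^2 n)$
\end{tabular}
\end{center}

\textbf{Background on solver-free sparsification.} By the work of Spielman and Srivastava \cite{SS}, it is enough to find upper bounds on the effective resistances whose weighted sum is small. Kapralov and Panigrahy \cite{KP} obtained such bounds from `robust connectivities', which measure how densely the graph must be sampled before a short path joins the ends of an edge.

Koutis certifies small resistances with a bundle of edge-disjoint spanners, samples the edges outside the bundle, and repeats this $\log\rho$ times while keeping track of the accumulated error. His proof imports the weighted spanner algorithm of Baswana and Sen \cite{BS}, together with its analysis and its implementations in the two models. Kyng, Pachocki, Peng and Sachdeva \cite{KPPS} used matrix martingales to show that the errors do not accumulate, and reached $O(n\log^2 n\log\log n/\epsilon^2)$ edges on the PRAM.

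The closest work to ours is that of Baumann and Z\"ocklein \cite{BZ}, who also sample only once. On the PRAM they get $O(n\log^3 n/\epsilon^2)$ edges with $O(m\log n\log nW)$ work in $O(\log^2 n\log^* n)$ time, where $W$ is the largest weight. They build a two-sided test for robust connectivity and run it at $O(\log nW)$ sampling rates. Their proof imports the low diameter decompositions of Miller, Peng and Xu \cite{MPX} and two lemmas of \cite{KP}, one for the upper bounds and one for their sum.

\textbf{In this work.} We give every vertex a random integer height of size $O(\log n)$. Every edge fires once, at a random time, with heavy edges tending to fire early. A firing edge lifts its lower endpoint to within one of its higher endpoint. The score of an edge is the height gap that it accumulates while waiting to fire.

Two observations do all the work. The scores have a small sum, because gaps turn into lifts and a vertex can rise by only $O(\log n)$ in total. An edge of large resistance gets a large score, because for a long time its endpoints inherit their heights from disjoint sets of vertices. We average $O(\log n)$ runs and sample according to the result. No spanner, bundle or decomposition is needed, even in the analysis. There is no search over sampling rates and no repeated sparsification.

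The algorithm is different from Koutis's. What we reprove is the existence of an algorithm with all the guarantees of his theorem (Corollary~\ref{cor:koutis}).

Several ingredients are borrowed. Lemma~\ref{lem:path} is a form of the resistance bound of \cite{KP}, and Lemma~\ref{lem:sum} takes the place of their bound on the sum. Capped geometric variables appear in Linial and Saks \cite{LS}. Maximizing a random shift minus a distance, and exploiting the lead of the winner, comes from \cite{MPX}; see also \cite{EN,FGV}. Elkin's streaming spanner \cite{E} propagates such random labels one edge at a time. The injection in Lemma~\ref{lem:gap} follows Ta-Shma's proof of the isolation lemma \cite{TS}. Random passage times were compared with effective resistance by Lyons, Pemantle and Peres \cite{LPP}.

\section{Background}

\textbf{Laplacians.} Let $G=(V,E,w)$ be a simple graph with positive weights and no isolated vertices, so that $n/2\le m\le n^2/2$. For an edge $e=uv$, let $B_e$ be the symmetric matrix with $x^TB_ex=(x_u-x_v)^2$. The Laplacian is $L_G=\sum_e w_eB_e$. We write $A\preceq B$ if $x^TAx\le x^TBx$ for all $x$. Throughout, $0<\epsilon\le 1$, $\log$ has base $2$, $a_+=\max(a,0)$, and
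$$k=\lceil\log n\rceil+2.$$

\textbf{Models.} On the PRAM, a random choice or an arithmetic operation has unit cost; this includes rounding a number in $[0,n]$ to an integer. In the distributed model the network is $G$. A vertex knows $n$, $\epsilon$, and the weights and endpoints of its edges. In each round it may send $O(\log n)$ bits to each neighbor.

\textbf{Effective resistance.} We define the effective resistance of $e=uv$ by Dirichlet's principle,
$$R_e=\max\{(x_u-x_v)^2 : x^TL_Gx=1\},$$
and call $\ell_e=w_eR_e$ the leverage of $e$. Directly from the definition,
\begin{equation}\label{eq:lev}
0<\ell_e\le 1\qquad\text{and}\qquad w_eB_e\preceq \ell_eL_G.
\end{equation}
We need one more fact: a large resistance keeps the endpoints far apart in a sparse sample.

\begin{lemma}\label{lem:path}
Let $F$ be a random set of edges that contains each edge $f$ with probability at most $qw_f$. The probability that the endpoints of $e$ are joined by a path of at most $s$ edges of $F$ is at most $sq/R_e$.
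\end{lemma}

\begin{proof}
Let $x$ attain the maximum that defines $R_e$. If there is such a path, Cauchy--Schwarz along it gives
$$R_e=(x_u-x_v)^2\le s\sum_{ab\in F}(x_a-x_b)^2.$$
The right side has expectation at most $sq\,x^TL_Gx=sq$. Apply Markov's inequality.
\end{proof}

\section{Parallel Sparsification}

\subsection{Parallel Score Construction}

Each edge $e$ has $n$ \emph{ticks} $(e,1),\ldots,(e,n)$, and the tick $(e,j)$ occurs at time $j/w_e$. Ties are broken by the lexicographic order of the edges, so the ticks are totally ordered. Algorithm~\ref{alg:score} defines the experiment. All its random choices are independent.

\begin{algo}[H]
\underline{Input:} Graph $G$ \qquad \underline{Output:} A score $Z_e$ for every edge $e$
\begin{enumerate}
\item Each vertex $v$ draws $\delta_v\in\{0,\ldots,k\}$ with $\Pr[\delta_v\ge i]=2^{-i}$ for $0\le i\le k$. Its \emph{height} $h_v$ starts at $\delta_v$.
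\item Each edge $e=uv$ draws $J_e$ uniformly from $\{1,\ldots,n\}$. At the tick $(e,J_e)$ it \emph{fires}, which sets
$$h_u:=\max(h_u,h_v-1),\qquad h_v:=\max(h_v,h_u-1).$$
\item The \emph{gap} $g_e(j)$ is the value of $(|h_u-h_v|-1)_+$ just before the tick $(e,j)$. Return $Z_e=\sum_{j=1}^{J_e}g_e(j)$.
\end{enumerate}
\caption{\textsc{Score}}\label{alg:score}
\end{algo}

The description is chronological, but the scores can be computed one height at a time.

\begin{lemma}\label{lem:cost}
\textsc{Score} can be implemented with $O(m\log n)$ work in $O(\log^2 n)$ time on the PRAM, and with $O(m\log n)$ messages in $O(\log n)$ rounds in the distributed model.
\end{lemma}

\begin{proof}
One endpoint of $e$ draws $J_e$ and tells the other. For an endpoint $v$ of $e$, let $N_i(v,e)$ be the number of ticks $(e,j)$ with $j\le J_e$ just before which $h_v<i$. Heights never decrease, so these are the first $N_i(v,e)$ ticks of $e$. Heights never exceed $k$, so $N_{k+1}(v,e)=J_e$.

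For $i=k,\ldots,1$, every vertex $v$ computes its numbers $N_i(v,e)$ as follows and sends each along its edge. If $\delta_v\ge i$, they are all $0$. Otherwise $h_v$ first becomes at least $i$ at the earliest firing of an edge $f=uv$ that finds $h_u\ge i+1$. These are the edges with $N_{i+1}(u,f)<J_f$. If there is none, then $N_i(v,e)=J_e$. If $f$ is the earliest, then $N_i(v,e)$ counts the $j\le J_e$ for which $(e,j)$ is not later than $(f,J_f)$. Up to the tie-breaking rule this is $\lfloor\min(J_e,J_fw_e/w_f)\rfloor$, and it takes $O(1)$ operations to find.

So each value of $i$ needs one minimum over each adjacency list, which takes $O(m)$ work and $O(\log n)$ time. In the network it needs one round of messages from $\{0,\ldots,n\}$.

Finally, the gap of $e=uv$ is the number of integers $i$ strictly between $h_u$ and $h_v$. For $j\le J_e$, we have $h_v<i<h_u$ just before $(e,j)$ exactly when $N_{i+1}(u,e)<j\le N_i(v,e)$. Either endpoint can therefore evaluate
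\[
Z_e=\sum_{i=1}^{k}\Big[\big(N_i(v,e)-N_{i+1}(u,e)\big)_+ +\big(N_i(u,e)-N_{i+1}(v,e)\big)_+\Big].\qedhere
\]
\end{proof}

\subsection{Scores as Sampling Probabilities}

We now prove the two observations from the introduction.

\begin{lemma}\label{lem:sum}
The scores satisfy $\sum_e\E[Z_e]\le kn^2$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and all random choices other than $J_e$. Let $\bar g(j)$ be the value that $g_e(j)$ would have if $e$ never fired. It does not depend on $J_e$, and it equals $g_e(j)$ whenever $j\le J_e$. Hence
$$Z_e\le\sum_{j=1}^n\bar g(j)=n\,\E_{J_e}[g_e(J_e)].$$
Thus $\E[Z_e]\le n\,\E[g_e(J_e)]$. Now $g_e(J_e)$ is exactly the amount by which the firing of $e$ increases the sum of all heights. That sum stays between $0$ and $kn$, so $\sum_e g_e(J_e)\le kn$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $1\le j\le n\ell_e/(4k)$, then with probability at least $1/16$ we have both $j\le J_e$ and $g_e(j)\ge1$.
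\end{lemma}

\begin{proof}
Let $e=uv$, and let $F$ be the set of edges that fire before the tick $(e,j)$. An edge $f$ is in $F$ only if $J_f\le jw_f/w_e$, so Lemma~\ref{lem:path} applies with $q=j/(nw_e)$ and $s=2k$. It shows that with probability at least $1-2kj/(n\ell_e)\ge1/2$, no path of at most $2k$ edges of $F$ joins $u$ and $v$. Fix firing times with this property. In particular $e\notin F$, that is, $j\le J_e$. It remains to show that $g_e(j)\ge1$ with probability at least $1/8$ over the vector $\delta$.

Let $d(c,a)$ be the least number of edges in a walk from $c$ to $a$ whose edges lie in $F$ and fire in the order in which they are traversed ($\infty$ if there is none). By induction on the firings, the heights just before $(e,j)$ are
$$h_a=\max_{c\in V}\big(\delta_c-d(c,a)\big).$$

With probability at least $1-n2^{-(k-1)}\ge1/2$, all entries of $\delta$ are at most $k-2$. For each such $\delta$, choose a vertex $c$ that maximizes
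\begin{equation}\label{eq:winner}
\delta_c-\min\big(d(c,u),d(c,v)\big),
\end{equation}
and form $\delta'$ by adding $2$ to $\delta_c$. We claim that $\delta'$ gives $g_e(j)\ge1$. Say $d(c,u)\le d(c,v)$. Under $\delta$ we then have $\delta_c-d(c,u)=h_u\ge h_v\ge0$. Hence $d(c,u)\le k$, and our choice of firing times forces $d(c,v)>k$. So passing to $\delta'$ raises $h_u$ by $2$ and leaves $h_v$ unchanged, which proves the claim.

The map $\delta\mapsto\delta'$ is injective, because $c$ is the unique maximizer of \eqref{eq:winner} for $\delta'$. Also, $\delta'$ is at least a quarter as likely as $\delta$. The vectors $\delta'$ therefore have total probability at least $1/8$.
\end{proof}

\subsection{The Algorithm}

We use the Chernoff bounds in the following form. Part (b) is \cite[Theorem 1.1]{T}, applied on the range of $L$ after conjugating by $L^{-1/2}$.

\begin{theorem}\label{th:chernoff}
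\textup{(a)} The average of $r$ independent random variables in $[0,1]$, each of mean at least $\mu$, is less than $\mu/2$ with probability at most $\exp(-r\mu/8)$.

\textup{(b)} Let $Y$ be a finite sum of independent positive semidefinite $n\times n$ matrices $Y_i$, and let $L=\E[Y]$. If always $Y_i\preceq\gamma L$, then $(1-\epsilon)L\preceq Y\preceq(1+\epsilon)L$ fails with probability at most $2n\exp(-\epsilon^2/(3\gamma))$.
\end{theorem}

\begin{algo}[H]
\underline{Input:} Graph $G$, parameter $\epsilon$ \qquad \underline{Output:} Graph $\tilde G$
\begin{enumerate}
\item Run \textsc{Score} independently $r=\lceil512\ln n\rceil$ times, and let $\bar Z_e$ be the average score of $e$.
\item Set $\tilde\ell_e=4k(32\bar Z_e+1)/n$ and $p_e=\min(1,\tilde\ell_e/\gamma)$, where $\gamma=\epsilon^2/(15\ln n)$.
\item Independently for each edge $e$, with probability $p_e$ put $e$ in $\tilde G$ with weight $w_e/p_e$.
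\end{enumerate}
\caption{\textsc{Sparsify}}\label{alg:sparsify}
\end{algo}

\begin{theorem}\label{th:main}
With probability at least $1-1/n^2$, the graph $\tilde G$ returned by \textsc{Sparsify} satisfies
$$(1-\epsilon)L_G\preceq L_{\tilde G}\preceq(1+\epsilon)L_G.$$
It has $O(n\log^3 n/\epsilon^2)$ edges in expectation. On the CRCW PRAM, \textsc{Sparsify} takes $O(m\log^2 n)$ work and $O(\log^2 n)$ time. In the distributed model it takes $O(\log^2 n)$ rounds and $O(m\log^2 n)$ messages of $O(\log n)$ bits.
\end{theorem}

\begin{proof}
The costs follow from Lemma~\ref{lem:cost}, with the $r$ runs made concurrently on the PRAM and consecutively in the network. One endpoint of each edge carries out Steps 2 and 3 and reports the outcome to the other.

By Lemma~\ref{lem:sum}, the expected number of edges is at most
$$\frac1\gamma\sum_e\E[\tilde\ell_e]\le\frac{128k^2n+4km/n}{\gamma}=O(n\log^3 n/\epsilon^2).$$

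Next we show that the estimates are upper bounds. Fix $e$ and let $M=\lfloor n\ell_e/(4k)\rfloor$. If $\bar Z_e\ge M/32$, then $\tilde\ell_e\ge4k(M+1)/n>\ell_e$. This condition is automatic when $M=0$. When $M\ge1$, Lemma~\ref{lem:gap} for $j=1,\ldots,M$ shows that $\min(Z_e,M)/M$ has mean at least $1/16$. By Theorem~\ref{th:chernoff}(a), the condition then fails with probability at most $\exp(-r/128)\le n^{-4}$. So with probability at least $1-1/(2n^2)$ we have $\tilde\ell_e\ge\ell_e$ for all edges.

Fix such estimates. Then $L_{\tilde G}$ is a sum of independent terms, one for each edge, and its mean is $L_G$. If $p_e<1$, then by \eqref{eq:lev} the term of $e$ is at most $(\ell_e/p_e)L_G\preceq\gamma L_G$. If $p_e=1$, the term is the constant $w_eB_e\preceq L_G$; as in \cite{K}, we split it into $\lceil1/\gamma\rceil$ equal pieces, each at most $\gamma L_G$. By Theorem~\ref{th:chernoff}(b), the spectral inequality fails with probability at most $2n\cdot n^{-5}\le1/(2n^2)$.
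\end{proof}

\begin{corollary}[Koutis]\label{cor:koutis}
For every $\rho\ge2$, a $(1\pm\epsilon)$ spectral sparsifier can be computed with high probability within all five bounds in the middle column of the table in Section~1.
\end{corollary}

\begin{proof}
Since $\log\rho\ge1$ and $\epsilon\le1$, each bound of Theorem~\ref{th:main} implies the corresponding one there.
\end{proof}

For $\rho<2$ there is nothing to compute, as $G$ itself has $O(m/\rho)$ edges.

\section{Concluding Remarks}

\textbf{Remark 1.} The bounds on work, time and communication hold for every outcome of the random choices. They do not depend on $\epsilon$ or on the range of the weights, and no weight is ever sent over the network. The solver in \cite[Section 4]{K} uses sparsification only through the guarantees of Corollary~\ref{cor:koutis}, so \textsc{Sparsify} can be substituted there.

\medskip\noindent
\textbf{Remark 2.} If real-valued firing times are allowed, the same experiment gives $O(n\log^2 n/\epsilon^2)$ edges. Let $e$ fire at the points of a Poisson process of rate $w_e$ on $[0,1/w_e]$, and give it the score $z_e=w_e\int_0^{1/w_e}g_e(t)\,dt$. Then $\E[z_e]$ is the expected total lift caused by $e$, so $\sum_e\E[z_e]\le kn$.

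We replace Lemma~\ref{lem:path} by an argument in the spirit of \cite{LPP}. Fix $e=uv$ and $t\le R_e/4$. Let $x$ be the potential of a unit current from $u$ to $v$, so $x_u-x_v=R_e$. Let $A_u$ be the set of vertices that reach $u$ by a walk firing in order before time $t$, and define $A_v$ likewise. If we reveal the firings backwards from $t$, the set $A_u$ grows from $\{u\}$. The minimum $y$ of $x$ on it falls at an expected rate of at most
$$\sum_{ab\,:\,x_a\ge y>x_b}w_{ab}(x_a-x_b)\le1,$$
since the sum is the current across a cut. So $x_u-\min_{A_u}x$ has mean at most $t$, and by symmetry so does $\max_{A_v}x-x_v$. If $A_u$ meets $A_v$, these two quantities add up to at least $R_e$. Hence the sets are disjoint with probability at least $1/2$.

Disjointness suffices for the injection in Lemma~\ref{lem:gap}, so $\Pr[g_e(t)\ge1]\ge1/16$. Integrating over $t$ gives $\E[\min(z_e,\ell_e/4)]\ge\ell_e/64$. The proof of Theorem~\ref{th:main} now gives the spectral inequality for the estimates $\tilde\ell_e=128\bar z_e$, whose expected sum is $O(n\log n)$. We used discrete ticks in the main text because they make every message a small integer.

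\end{document}
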